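\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}

\title{Matching extension in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph of even order is {\em $q$-extendable} if it has a perfect matching and any $q$ independent edges lie in one. Connected non-bipartite vertex-transitive graphs of even order and degree at least 5 are known to be 2-extendable. In this paper we determine all $q$ for which a vertex-transitive graph of large degree $k$ is $q$-extendable, provided that no two vertices have more than $(\frac14-\eps)k$ common neighbors. The answer depends only on the neighborhoods of pairs of vertices. It follows from a more general result. If no two vertices have more than $\mu\le k/4$ common neighbors and at most $(\frac12-\eps)k^2/\mu$ vertices and edges are deleted, then a perfect matching survives unless it is excluded by parity, by unequal color classes, or by a set of fewer than $k/\mu$ vertices. The constants $\frac14$ and $\frac12$ are best possible. Without a bound on common neighbors, we show that the problem of Chan, Chen and Yu of recognizing $q$-extendable abelian Cayley graphs is coNP-complete, even for cyclic groups.
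\end{abstract}

\section{Introduction}

All graphs are finite and simple. A connected graph of even order $n$ is {\em $q$-extendable}, where $0\le q<n/2$, if it has a perfect matching and each matching with $q$ edges lies in a perfect matching. A graph of order $n$ is {\em $p$-factor-critical}, where $p\equiv n\pmod 2$, if a perfect matching remains whenever $p$ vertices are deleted. The first notion is due to Plummer \cite{Plummer}, and the second to Favaron \cite{Favaron} and Yu \cite{Yu}.

A graph is {\em vertex-transitive} if its automorphism group has a single orbit on the vertices. A connected vertex-transitive graph of even order is 1-extendable, and it is 2-factor-critical unless it is bipartite \cite{LP}. Chan, Chen and Yu \cite{Chan} classified the 2-extendable abelian Cayley graphs. They asked which Cayley graphs are 2-extendable, and which abelian Cayley graphs are $q$-extendable for general $q$. After work on particular groups \cite{Chen,MS}, Sun and Zhang proved the following result, which answers the first question for non-bipartite graphs of degree at least 5.

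\begin{thm}[\cite{SZ}]
A connected non-bipartite vertex-transitive graph of even order and degree at least $5$ is $4$-factor-critical, and hence $2$-extendable.
\end{thm}

Li and Gao \cite{LG} then dealt with the 2-extendability of bipartite and of cubic vertex-transitive graphs. For larger $q$, the exact results that we know of concern special families, such as hypercubes \cite{LS,VW} and several families of strongly regular graphs \cite{CL}. Lower bounds for distance-regular graphs are given in \cite{CKL}. Deletion of edges from vertex-transitive graphs is studied in \cite{LHZ} and, for random edges, in \cite{CLZ}.

This leads to the question: for exactly which $q$ is a vertex-transitive graph $q$-extendable?

Let $G$ be vertex-transitive of degree $k$, and let $\nu$ be the size of a maximum matching in the subgraph induced by a neighborhood $N(v)$. At least $k-\nu$ edges are needed to cover $N(v)$ and so isolate $v$. One edge may be saved by leaving two vertices with a single available neighbor between them. Call two nonadjacent vertices $u,v$ with $c$ common neighbors a {\em tight pair} if $c>2\nu$ and the subgraph induced by $N(u)\cup N(v)$ has a matching with $k-c+\nu$ edges. The {\em codegree} of a graph is the largest number of common neighbors of two distinct vertices. Our first result says that, up to codegree about $k/4$, nothing else can go wrong.

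\begin{thm}\label{ext}
For every $\eps>0$ there is $k_0$ with the following property. Let $G$ be a connected vertex-transitive graph of even order, degree $k\ge k_0$ and codegree at most $(\frac14-\eps)k$. Then $G$ is $q$-extendable if and only if
$$q\le\begin{cases}k-\nu-2&\text{if $G$ has a tight pair,}\\ k-\nu-1&\text{otherwise.}\end{cases}$$
\end{thm}

In particular, such a graph is $(k-1)$-extendable if it has no cycle of length 3 or 5. For a Cayley graph of an abelian group with connection set $S$, the codegree is the largest number of representations of a nonzero element as a difference of two elements of $S$.

Theorem \ref{ext} comes from a result that allows many more deletions. An {\em obstacle} in a graph is a vertex set $S$ such that the subgraph induced by $S$ has more odd components than $S$ has neighbors outside $S$. By Tutte's theorem, a graph has a perfect matching exactly when it has no obstacle.

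\begin{thm}\label{main}
For every $\eps>0$ there is $k_0$ with the following property. Let $G$ be a connected vertex-transitive graph of degree $k\ge k_0$ and codegree at most $\mu$, where $\mu\le k/4$. Let $T\subseteq V(G)$ and $F\subseteq E(G)$ satisfy
$$|T|+|F|\le\Bigl(\frac12-\eps\Bigr)\frac{k^2}{\mu}.$$
Suppose that $G'=G-F-T$ has even order and, if $G$ is bipartite, that $T$ has equally many vertices in the two color classes. Then $G'$ has a perfect matching if and only if it has no obstacle with fewer than $k/\mu$ vertices.
\end{thm}

An obstacle $S$ contains a vertex of degree less than $|S|$. So $G'$ has a perfect matching whenever its minimum degree is at least $k/\mu$. For bounded codegree the number of deletions is quadratic in $k$. Vandenbussche and West \cite{VW} proved a result of this kind for matchings in hypercubes.

Neither $\frac14$ in Theorem \ref{ext} nor $\frac12$ in Theorem \ref{main} can be increased, as we show in Section 4. Our last result shows that, unless $\mathrm{NP}=\mathrm{coNP}$, the second question of Chan, Chen and Yu has no efficiently checkable answer covering all codegrees. For arbitrary graphs the corresponding result is due to Hackfeld and Koster \cite{HK}.

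\begin{thm}\label{hard}
Given the adjacency matrix of a connected Cayley graph of a cyclic group of even order, and an integer $q$, it is coNP-complete to decide whether the graph is $q$-extendable.
\end{thm}

We do not estimate $k_0$, and our results say nothing about small degrees. In particular they do not settle 2-extendability in degree 4.

The proofs use atoms, introduced by Mader \cite{Mader} and Watkins \cite{Watkins}. We restrict their size from below, as Hamidoune \cite{Hamidoune} and van den Heuvel and Jackson \cite{HJ} did. To account for small components we compare two kinds of atoms, one of which counts neighbors with a truncated weight as in Pollard's theorem \cite{Pollard}. Section 2 contains preliminaries, and Section 3 shows that the atoms are blocks of imprimitivity. Theorems \ref{ext} and \ref{main} are proved in Section 4, and Theorem \ref{hard} in Section 5.

\section{Preliminaries}

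Let $G$ be a graph and $P\subseteq V(G)$. We write $G[P]$ for the induced subgraph, $N(P)$ for the set of vertices outside $P$ with a neighbor in $P$, and $d(P)$ for the number of edges with exactly one end in $P$. The number of neighbors of a vertex $w$ in $P$ is $d(w,P)$, and $e(P,Z)=\sum_{w\in Z}d(w,P)$. The numbers of components and of odd components of $G$ are $c(G)$ and $c_0(G)$.

We use Hall's theorem and the following two results.

\begin{thm}[Tutte; see \cite{LP}]\label{tutte}
If a graph $G$ of even order has no perfect matching, then $c_0(G-X)\ge|X|+2$ for some $X\subseteq V(G)$.
\end{thm}

\begin{thm}[\cite{Plummer}]\label{mono}
A $q$-extendable graph with $q\ge1$ is $(q-1)$-extendable.
\end{thm}

The next lemma is a form of Corr\'adi's second moment inequality.

\begin{Lemma}\label{moment}
Let $P$ be a nonempty set of vertices of degree $k$ in a graph of codegree at most $\mu$. Then
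$$\sum_w d(w,P)^2\le|P|(k+\mu|P|),$$
and for every $t\ge0$,
$$\sum_{w:\,d(w,P)>0}\frac{d(w,P)}{d(w,P)+t}\ge\frac{k^2|P|}{(t+1)k+\mu|P|}.$$
In particular, if $|P|\ge k/\mu$, then at least $k^2/(2\mu)$ vertices have a neighbor in $P$.
\end{Lemma}
\begin{proof}
The first sum counts common neighbors of ordered pairs from $P$. Write $d=d(w,P)$. Then $\sum d=k|P|$, and the second inequality follows from the Cauchy--Schwarz inequality $(\sum d)^2\le\sum\frac{d}{d+t}\cdot\sum d(d+t)$. The last statement is the case $t=0$.
\end{proof}

Let $\Gamma$ be a connected bipartite vertex-transitive graph with color classes $U$ and $W$. Every automorphism preserves or exchanges the classes. Hence the group $\cA$ of automorphisms preserving them is transitive on $U$ and on $W$. A {\em block} is a nonempty set $B\subseteq U$ whose images under $\cA$ are equal to $B$ or disjoint from it. Its stabilizer $\cA_B$ is transitive on $B$.

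\begin{Lemma}\label{orbit}
If $B$ is a block, then the size of each orbit of $\cA_B$ on $W$ is a multiple of $|B|$.
\end{Lemma}
\begin{proof}
Let $u\in B$ and $w\in W$. As $\cA_u\le\cA_B$ and $|U|=|W|$, we have $|\cA_B|=|B||\cA_u|=|B||\cA_w|$. So the orbit of $w$ has size $|B|\cdot[\cA_w:\cA_w\cap\cA_B]$.
\end{proof}

\section{Atoms of vertex-transitive graphs}

Throughout this section $\Gamma$, $U$, $W$ and $\cA$ are as above and $|U|=|W|=n$. The graph $\Gamma$ has degree $k$ and codegree at most $\mu\le k/4$. Fix $0<\eps\le\frac14$ and put
$$L=k^2/\mu\ge4k,\qquad \delta=10^{-4}\eps^2 .$$
We assume that $k$ is large in terms of $\eps$. All $o(\cdot)$ terms refer to $k\to\infty$ and are uniform in $\mu$ and in the graph.

A {\em pair} is $(P,Z)$ with $P\subseteq U$ and $Z\subseteq W$. It is {\em large} if $|P|,|Z|\ge\delta L$. For $t\in\{1,\sqrt k\}$ define
$$f_t(P,Z)=n-|P|-|Z|+\frac{e(P,Z)}{t}.$$
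We need four properties of this function. Minimizing over $Z$ gives
\begin{equation}\label{e1}
f_t(P,Z)\ge\sum_{w\in W}\min\{1,d(w,P)/t\}-|P|.
\end{equation}
Since $\min\{1,d/t\}\ge d/(d+t)$, Lemma \ref{moment} now yields
\begin{equation}\label{e2}
f_t(P,Z)\ge(1-o(1))L-|P|\qquad\text{if }|P|\ge\delta L,
\end{equation}
and likewise with the roles of $P$ and $Z$ exchanged. Regularity gives $e(P,Z)\ge k(|P|+|Z|-n)$, so that $f_t(P,Z)\ge(k/t-1)(|P|+|Z|-n)$. Thus
\begin{equation}\label{e3}
|P|+|Z|\le n+o(L)\qquad\text{if }f_t(P,Z)\le L.
\end{equation}
Finally, a check of each vertex and each edge shows that
\begin{equation}\label{e4}
f_t(P\cap P',Z\cup Z')+f_t(P\cup P',Z\cap Z')\le f_t(P,Z)+f_t(P',Z').
\end{equation}

We shall minimize $f_t$ over all large pairs, or over all large pairs with $e(P,Z)=0$. In either case an {\em atom} is a minimizing pair for which $\min\{|P|,|Z|\}$ is least. Some automorphism exchanges $U$ and $W$, so we can and do choose atoms with $|P|\le|Z|$.

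\begin{Lemma}\label{block}
Let $(Y,Z)$ be a large pair with $f_t(Y,Z)\le(1-\eps)L$. Suppose that every image $Y'\ne Y$ of $Y$ under $\cA$ satisfies $|Y\cap Y'|<\delta L$. Then $Y$ is a block.
\end{Lemma}
\begin{proof}
By (\ref{e2}), $|Y|\ge\eps L/2$. Put $a=\eps/30$, and call $w\in W$ {\em heavy} for $Y$ if $d(w,Y)\ge ak$. If $w$ is not heavy, then $d(w,Y)\le ak\min\{1,d(w,Y)/t\}$. By (\ref{e1}), the number of edges from $Y$ to such vertices is at most $ak(|Y|+L)\le k|Y|/10$.

Let $\cY$ be the set of images of $Y$. All vertices of $U$ lie in the same number $b$ of members of $\cY$, and $|\cY||Y|=nb$. Suppose that $b\ge2$. For $w\in W$, let $\cY_w$ be the set of members for which $w$ is heavy. Since $\sum_{Y'\in\cY}d(w,Y')=bk$, we have $|\cY_w|\le b/a$. By the previous paragraph and transitivity on $W$,
$$\sum_{Y'\in\cY_w}d(w,Y')\ge0.9\,bk .$$
So a neighbor of $w$ lies on average in at least $0.9b$ members of $\cY_w$. Summing over ordered pairs of distinct members of $\cY_w$ and using convexity, we get
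$$\sum d(w,Y'\cap Y'')\ge k\cdot0.9b(0.9b-1)\ge0.36\,kb^2 .$$
This sum has at most $(b/a)^2$ terms. Hence $\sum d(w,Y'\cap Y'')^2\ge a^2k^2b^2/8$.

Now sum over $w$. By Lemma \ref{moment} and the hypothesis,
$$\frac{na^2k^2b^2}{8}\le\sum_{Y'\ne Y''}|Y'\cap Y''|\,(k+\mu\delta L)\le nb^2(k+\delta k^2).$$
This is false for large $k$, as $a^2/8=\eps^2/7200>\delta$. Thus $b=1$.
\end{proof}

\begin{Lemma}\label{hardatom}
Suppose that some large pair has $f_1\le(1-\eps)L$. Then there is a block $B$ with
$$\eps L/2\le|B|\le|N(B)|-|B|\le(1-\eps)L.$$
\end{Lemma}
\begin{proof}
Let $(P,Z)$ be such a pair. We first remove the edges between $P$ and $Z$. By (\ref{e2}) and (\ref{e3}), $|P|,|Z|\ge\eps L/2$ and $e(P,Z)\le2L$. Let $P_0$ consist of $\lceil\delta L\rceil$ vertices of $P$ with the fewest neighbors in $Z$. Then $e(P_0,Z)\le8\delta L/\eps$, so $Z_0=Z\setminus N(P_0)$ has at least $\delta L$ vertices. Each edge between $P$ and $Z$ has an end outside $P_0\cup Z_0$. Deleting such an end for every edge leaves a large pair with no edges between its two sets, and does not increase $f_1$.

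Let $(B,Z)$ be an atom for $f_1$ among the large pairs with no edges between their two sets. Its value $\sigma=n-|B|-|Z|$ is at most $(1-\eps)L$, and $|B|\ge\eps L/2$ by (\ref{e2}).

Suppose that an image $(B',Z')$ under $\cA$ has $B'\ne B$ and $j=|B\cap B'|\ge\delta L$. Neither $(B\cap B',Z\cup Z')$ nor $(B\cup B',Z\cap Z')$ has an edge between its two sets. The first pair is large and $j<|B|$, so its value exceeds $\sigma$. By (\ref{e4}), the second has value less than $\sigma$. That is,
$$n-(2|B|-j)-|Z\cap Z'|<n-|B|-|Z|.$$
Hence $|Z\cap Z'|>|Z|-|B|+j\ge\delta L$. The second pair is therefore large, which contradicts the minimality of $\sigma$. By Lemma \ref{block}, $B$ is a block.

Since $N(B)$ misses $Z$, we have $|N(B)|-|B|\le\sigma$ and $B\ne U$. As $\Gamma$ is connected and regular, $|N(B)|>|B|$. Lemma \ref{orbit} then gives $|N(B)|\ge2|B|$.
\end{proof}

\begin{Lemma}\label{softatom}
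Suppose that some large pair has $f_{\sqrt k}\le(\frac12-\eps)L$. Then there are a block $Y$, an orbit $O$ of $\cA_Y$ on $W$ and an integer $1\le\lambda<\sqrt k$ such that $Y\cup O$ induces a $(k-\lambda)$-regular graph.
\end{Lemma}
\begin{proof}
Put $t=\sqrt k$, and let $(Y,Z)$ be an atom for $f_t$ among all large pairs. Its value $\sigma$ is at most $(\frac12-\eps)L$. By (\ref{e2}) and (\ref{e3}),
$$|Y|\ge L/2>\sigma\qquad\text{and}\qquad 2|Y|\le n+o(L).$$
In particular $Y\ne U$.

Suppose that an image $(Y',Z')$ has $Y'\ne Y$ and $j=|Y\cap Y'|\ge\delta L$. As in the previous proof, $f_t(Y\cup Y',Z\cap Z')<\sigma$. So this pair is not large, and $|Z\cap Z'|<\delta L$. Consequently
$$f_t(Y\cup Y',Z\cap Z')\ge n-2|Y|+j-\delta L\ge j-\delta L-o(L).$$
By (\ref{e2}), $f_t(Y\cap Y',Z\cup Z')\ge(1-o(1))L-j$. The sum of these two bounds exceeds $2\sigma$, contrary to (\ref{e4}). By Lemma \ref{block}, $Y$ is a block.

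Let $O=\{w\in W:d(w,Y)\ge t\}$. This set is invariant under $\cA_Y$, so all vertices of $Y$ have the same number $\lambda$ of neighbors outside $O$. By (\ref{e1}),
$$|O|-|Y|+\lambda|Y|/t\le\sigma<|Y|.$$
If $O$ were empty, then $\lambda=k$ and this would fail. So Lemma \ref{orbit} shows that $O$ is a single orbit of size $|Y|$, and then $\lambda<t$. Counting edges shows that each vertex of $O$ has $k-\lambda$ neighbors in $Y$. Finally $\lambda\ge1$, because $\Gamma$ is connected and $Y\ne U$.
\end{proof}

The key point is that these two structures cannot occur together.

\begin{thm}\label{dich}
At least one of the following holds.\\
$(a)$ Every large pair has $f_1>(1-\eps)L$.\\
$(b)$ Every large pair has $f_{\sqrt k}>(\frac12-\eps)L$.
\end{thm}
\begin{proof}
Suppose that both fail. Take $B$ from Lemma \ref{hardatom}, and $Y$, $O$, $\lambda$ from Lemma \ref{softatom}. Note that $|N(B)|\le2(1-\eps)L$.

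Each image $Y'$ of $Y$ comes with a well-defined image $O'$ of $O$. For distinct $Y'$ the sets $O'$ are disjoint, since $k-\lambda>k/2$. Let $\Gamma'$ be the union of the graphs $\Gamma[Y'\cup O']$. Every vertex of $U$ has degree $k-\lambda=(1-o(1))k$ in $\Gamma'$. By Lemma \ref{moment},
\begin{equation}\label{e5}
|N_{\Gamma'}(P)|\ge(1-o(1))L\qquad\text{for all $P\subseteq U$ with $|P|\ge\delta L$.}
\end{equation}

The nonempty sets $B\cap Y'$ partition $B$. They are permuted transitively by $\cA_B$, so they have equal sizes. If there are at least two, we can group them into two sets, each of size at least $|B|/3\ge\delta L$. These two sets have disjoint neighborhoods in $\Gamma'$. Then (\ref{e5}) gives $|N(B)|\ge(2-o(1))L$, a contradiction.

We may therefore assume that $B\subseteq Y$. Then $\cA_B\le\cA_Y$, and $N(B)\setminus O$ is invariant under $\cA_B$. It is nonempty because $\lambda\ge1$, so it has at least $|B|$ vertices by Lemma \ref{orbit}. Since $N_{\Gamma'}(B)\subseteq O$, we obtain
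$$|N(B)|-|B|\ge|N_{\Gamma'}(B)|\ge(1-o(1))L,$$
contrary to Lemma \ref{hardatom}.
\end{proof}

\section{Proofs of Theorems \ref{ext} and \ref{main}}

We first describe the vertex sets whose removal leaves many components. Other bounds on the number of components, for arbitrary vertex-transitive graphs, were obtained recently in \cite{CHS,MZ} for the study of long cycles.

\begin{thm}\label{scat}
For every $\eps>0$ there is $k_0$ with the following property. Let $G$ be a connected non-bipartite vertex-transitive graph of degree $k\ge k_0$ and codegree at most $\mu\le k/4$. Suppose that $X\subseteq V(G)$ and $F\subseteq E(G)$ satisfy
\begin{equation}\label{e6}
|X|+|F|-c(G-F-X)\le\Bigl(\frac12-\eps\Bigr)\frac{k^2}{\mu}.
\end{equation}
Then the components of $G-F-X$ other than a largest one have fewer than $k/\mu$ vertices in total.
\end{thm}
\begin{proof}
We may assume that $\eps\le\frac14$. Put $V=V(G)$, $n=|V|$, $L=k^2/\mu$ and $\eta=\eps/4$. The bipartite double cover of $G$ is connected and vertex-transitive, with the same degree and codegree as $G$. Apply Theorem \ref{dich} to it with $\eps/2$ in place of $\eps$, and let $\delta$ be the corresponding constant. A pair now consists of two subsets of $V$, which may overlap.

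\vskip 2mm
\textbf{Claim 1.} \emph{Let $H\subseteq V$ with $2\le|H|\le n/2$. Then $d(H)\ge2(1-\eta)k$. If $(b)$ holds and $|H|\ge\sqrt k/2$, then $d(H)\ge k^{3/2}/4$.}
\vskip 2mm

If $|H|<\delta L$, then the Cauchy--Schwarz inequality and Lemma \ref{moment} give
$$e(H,H)\le|H|\sqrt{k+\mu|H|}\le|H|\sqrt{k+\delta k^2}\le\eta k|H|.$$
So $d(H)\ge(1-\eta)k|H|$, which gives both bounds. Otherwise the pair $(H,V\setminus H)$ is large, and $f_t(H,V\setminus H)=d(H)/t$. As $L\ge4k$, alternative $(a)$ gives $d(H)>3k$, and $(b)$ gives $d(H)>k^{3/2}$. This proves Claim 1.

\vskip 2mm
We identify the components of $G-F-X$ with their vertex sets. Let $Y$ be the union of the one-vertex components, and let $H_1,\dots,H_p$ be the others. Put $s=|X|-|Y|$ and $s'=s+2|F|/k$. An edge of $G$ that leaves a component ends in $X$ or belongs to $F$. Hence
\begin{equation}\label{e7}
\sum_{i=1}^p d(H_i)\le k|X|+2|F|-k|Y|=ks'.
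\end{equation}

\textbf{Claim 2.} \emph{$s'+2|F|<(1-\eps)L$.}
\vskip 2mm

At most one $H_i$ has more than $n/2$ vertices. By Claim 1 and (\ref{e7}), $p\le1+(\frac12+\eta)s'$. So the left side of (\ref{e6}) is
$$s-p+|F|\ge\Bigl(\frac12-\eta\Bigr)s'+\Bigl(1-\frac2k\Bigr)|F|-1\ge\Bigl(\frac12-\eta\Bigr)(s'+2|F|)-1.$$
Thus $s'+2|F|\le(1-\frac32\eps)L+3$, and Claim 2 follows.

\vskip 2mm
Let $S$ be the union of all components except a largest one, and suppose that $|S|\ge k/\mu$. By Lemma \ref{moment}, at least $L/2$ vertices have a neighbor in $S$. Each of them lies in $X\cup S$ or is joined to $S$ by an edge of $F$. Also $c(G-F-X)\le|S|+1$. So the left side of (\ref{e6}) is at least $L/2-2|S|-1$, and therefore $|S|\ge\eps L/3$.

It follows that the components can be divided into two families, each covering at least $\delta L$ vertices. Indeed, if a largest component has at least $\delta L$ vertices, take it alone as one family. Otherwise add components to the first family until it covers at least $\delta L$ vertices. Let $P$ be the union of $Y$ and the first family, and let $Z$ be the union of $Y$ and the second. The pair $(P,Z)$ is large, with
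$$n-|P|-|Z|=s\qquad\text{and}\qquad e(P,Z)\le2|F|.$$
By Claim 2, $f_1(P,Z)<(1-\eps)L$. So $(a)$ fails and $(b)$ holds.

Call $H_i$ {\em small} if $|H_i|<\sqrt k/2$. By Claims 1 and 2 and (\ref{e7}), at most $1+4L/\sqrt k=o(L)$ of the $H_i$ are not small. Each small $H_i$ lies in exactly one of $P$ and $Z$. Add it to the other one as well, and call the resulting large pair $(P^*,Z^*)$. Then
$$f_{\sqrt k}(P^*,Z^*)\le s-\sum_{H_i\text{ small}}\Bigl(|H_i|-\frac{|H_i|^2}{\sqrt k}\Bigr)+\frac{2|F|}{\sqrt k}.$$
Each term of the sum is at least $|H_i|/2\ge1$, and $|F|\le L$ by Claim 2. Hence, by (\ref{e6}),
$$f_{\sqrt k}(P^*,Z^*)\le s-p+o(L)\le\Bigl(\frac12-\eps\Bigr)L+o(L).$$
This contradicts $(b)$, which says that the left side exceeds $(\frac12-\frac\eps2)L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An obstacle excludes a perfect matching. Conversely, suppose that $G'$ has no perfect matching. We may assume that $\eps\le\frac14$. Put $L=k^2/\mu$.

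\textbf{Case 1.} \emph{$G$ is non-bipartite.}

By Theorem \ref{tutte}, $c_0(G'-X')\ge|X'|+2$ for some $X'\subseteq V(G')$. Then $X=T\cup X'$ and $F$ satisfy (\ref{e6}). Let $S$ be the union of all components of $G'-X'$ except a largest one. By Theorem \ref{scat}, $|S|<k/\mu$. Since $N_{G'}(S)\subseteq X'$ and $c_0(G'[S])\ge|X'|+1$, the set $S$ is an obstacle.

\textbf{Case 2.} \emph{$G$ is bipartite, with classes $U$ and $W$ of size $n$.}

Both classes of $G'$ have $n-|T|/2$ vertices. By Hall's theorem there is $P\subseteq U\setminus T$ with $|N_{G'}(P)|<|P|$. Put $Z=W\setminus(T\cup N_{G'}(P))$. Then $|P|+|Z|>n-|T|/2$, and $G'$ has no edge between $P$ and $Z$. So $|N_{G'}(Z)|<|Z|$, and both $P$ and $Z$ are obstacles.

Apply Theorem \ref{dich} to $G$ with $\eps/2$ in place of $\eps$, and let $\delta$ be the corresponding constant. We have
$$f_{\sqrt k}(P,Z)\le f_1(P,Z)<|T|/2+|F|\le\Bigl(\frac12-\eps\Bigr)L,$$
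so $(P,Z)$ is not large. Let $S\in\{P,Z\}$ have fewer than $\delta L$ vertices. Then $|N_G(S)|<|S|+|T|+|F|<L/2$. By Lemma \ref{moment}, $|S|<k/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
We may assume that $\eps<\frac1{20}$. Put $\mu=(\frac14-\eps)k$. Then $k/\mu<5$ and $(\frac12-\eps)k^2/\mu>2k$. Lemma \ref{moment} with $P=V(G)$ and $t=0$ shows that $G$ has at least $4(k-1)$ vertices.

Let $M$ be a matching with $q\le k-\nu-1$ edges that lies in no perfect matching. We show that $q=k-\nu-1$ and that $G$ has a tight pair. By Theorem \ref{main}, $G-V(M)$ has an obstacle $S$ with $|S|\le4$. At most $2q+2|S|-1\le2k+5$ vertices of $G$ have a neighbor in $S$. But any three vertices have at least $3k-3\mu>9k/4$ neighbors in total. Hence $|S|\le2$.

The matching $M$ covers at most $q+\nu\le k-1$ neighbors of any vertex, so $|S|\ne1$. Thus $S$ consists of two nonadjacent vertices $u,v$, and $M$ misses at most one vertex of $N=N(u)\cup N(v)$. Considering $N(u)$ alone gives $q=k-\nu-1$. Write $|N|=2k-c$, and let $i$ be the number of edges of $M$ inside $N$. From $2q\ge|N|-1$ we get $c>2\nu$, and from $q+i\ge|N|-1$ we get $i\ge k-c+\nu$. So $u,v$ is a tight pair.

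By Theorem \ref{mono}, it remains to construct non-extendable matchings of the two stated sizes.

Take a maximum matching of $G[N(v)]$. Each of the $k-2\nu$ uncovered vertices of $N(v)$ has at least $k-1-\mu$ neighbors outside $N(v)\cup\{v\}$. Any two of them have at least $2(k-1-\mu)-\mu\ge k$ such neighbors together. By Hall's theorem they can be matched to vertices outside $N(v)\cup\{v\}$. We obtain a matching with $k-\nu$ edges that isolates $v$.

Finally let $u,v$ be a tight pair, and take a matching with $k-c+\nu$ edges inside $N=N(u)\cup N(v)$. It misses $c-2\nu$ vertices of $N$, and $1\le c-2\nu\le\mu$. Each vertex of $N$ has at least $k-2\mu-2\ge\mu$ neighbors outside $N\cup\{u,v\}$. So all but one of the missed vertices can be matched greedily to such neighbors. The resulting matching has $k-\nu-1$ edges, and it leaves only one available neighbor for $u$ and $v$ together.
\end{proof}

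Tight pairs do occur for arbitrarily large $k$. Let $a,b,x_1,y_1,\dots,x_r,y_r$ be a basis of $\Z_2^{2r+2}$, and use as connection set this basis together with the elements $z_i=a+b+x_i+y_i$. No nonempty set of at most four generators sums to zero, so the Cayley graph has $\nu=0$ and codegree 2. Put $v=a+b$. The edges joining $x_i$ to $y_i+v$, $y_i$ to $z_i+v$, and $z_i$ to $x_i+v$ show that $0,v$ is a tight pair.

\vskip 2mm
\textbf{Sharpness of the constants.} Fix $0<\theta<1$ and let $m$ be a large even integer. Choose $D\subseteq\Z_m$ by including each element independently with probability $\theta$. By the bounded differences inequality, with high probability $|D|=(\theta+o(1))m$, and all the numbers $|D\cap(D+z)|$ for $z\ne0$ and $|D\cap(z-D)|$ are $(\theta^2+o(1))m$.

Let $G$ be the Cayley graph of $\Z_5\times\Z_m$ with connection set $\{\pm(1,x):x\in D\}$, and put $V_i=\{i\}\times\Z_m$. Any two vertices of a set $V_i$ have a common neighbor, so $G$ is connected and non-bipartite. It is triangle-free and has even order. Its degree is $k=(2\theta+o(1))m$ and its codegree is $\mu=(\theta+o(1))k$. Thus $m=(\frac12+o(1))k^2/\mu$.

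Let $M$ be a matching with $m/2+1$ edges between $V_0$ and $V_1$. In $G-V(M)$ the independent set $V_2\cup V_4$ has $2m$ vertices and at most $2m-2$ neighbors. So $G-V(M)$ has no perfect matching. Its minimum degree is at least $k/2$, so it has no obstacle with fewer than $k/\mu$ vertices. For $\theta<\frac14$ this shows that $\frac12$ cannot be increased in Theorem \ref{main}. For $\theta>\frac14$ we have $|M|<k-2$, which shows that $\frac14$ cannot be increased in Theorem \ref{ext}.

\section{Proof of Theorem \ref{hard}}

A non-extendable matching can be verified in polynomial time, so the problem is in coNP. To prove hardness, we first encode complete bipartite subgraphs in a cyclic group. The use of integers without short linear relations for such an encoding follows Codenotti, Gerace and Vigna \cite{CGV}.

\begin{Lemma}\label{sumset}
The following problem is NP-hard. Given a prime $p>5$ in unary, a set $D=-D\subseteq\Z_p\setminus\{0\}$ and a positive even integer $t<p$, decide whether there are $A,C\subseteq\Z_p$ with $|A|=t$, $|C|=3t/2$ and $C-A\subseteq D$.
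\end{Lemma}
\begin{proof}
It is NP-hard to decide whether a given bipartite graph contains $K_{t_0,t_0}$ \cite[problem GT24]{GJ}. Let the classes be $U$ and $W$, with $t_0\le|U|$. Choose $j\in\{2|U|+6,2|U|+7\}$ so that $t=t_0+j$ is even. Add $j$ vertices to $U$ and $j+t/2$ vertices to $W$, each joined to the whole opposite class. In the new graph $B$ the first class has fewer than $3t/2$ vertices. So $B$ contains $K_{t,3t/2}$ if and only if the original graph contains $K_{t_0,t_0}$.

Choose positive integers $x_v$ for $v\in V(B)$ that satisfy no nontrivial integer relation $\sum n_vx_v=0$ with $\sum|n_v|\le8$. A greedy choice gives $x_v=O(|V(B)|^7)$. Take a prime $p$ between $8\max x_v$ and $16\max x_v$, and let
$$D=\{\pm(x_w-x_u):uw\in E(B)\}.$$
A copy of $K_{t,3t/2}$ in $B$ gives suitable sets $A$ and $C$.

Conversely, let $A$ and $C$ be given. Each difference $c-a$ corresponds to a unique vector $r(c,a)=\pm(\mathbf e_w-\mathbf e_u)\in\Z^{V(B)}$, where $uw$ is an edge and $u$ is in the first class. The map $r$ is injective in each variable. By the choice of the $x_v$, the vector $r(c,a)-r(c',a)$ does not depend on $a$.

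If $r(c,a)$ and $r(c',a)$ had opposite signs, this vector would be of the form $\pm(\mathbf e_w+\mathbf e_{w'}-\mathbf e_u-\mathbf e_{u'})$. That would leave at most four possible values for $r(c,\cdot)$, whereas $|A|\ge6$. So the sign does not depend on $c$. By symmetry it is constant.

Write $w(c,a)$ and $u(c,a)$ for the two ends of the edge. Then $\mathbf e_{w(c,a)}-\mathbf e_{w(c',a)}$ does not depend on $a$. If it is always zero, then $w$ depends only on $a$. If it is nonzero for some $c,c'$, then $w(c,\cdot)$ is constant, and hence $w$ depends only on its first variable. The same alternative holds for $u$. By injectivity, one of $u,w$ is an injective function of $a$ and the other is an injective function of $c$. So $B$ contains $K_{t,3t/2}$.
\end{proof}

Fix an integer $h$ such that $d=6h+6$ is at least 20 and at least the constant $k_0$ of Theorem \ref{scat} for $\eps=\frac14$. Put $\ell=10^{2h+3}$. Let $\xi_1,\zeta_1,\dots,\xi_h,\zeta_h,\alpha,\beta,\gamma$ be the elements $1,10,\dots,10^{2h+2}$ of $\Z_\ell$. They satisfy no nontrivial relation with coefficients of absolute value at most 9. Let
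$$\Sigma=\{\pm\beta,\pm(\alpha+\beta),\pm(\beta+\gamma)\}\cup\{\pm\xi_i,\pm\zeta_i,\pm(\xi_i+\zeta_i):1\le i\le h\}.$$
The Cayley graph $Q$ of $\Z_\ell$ with connection set $\Sigma$ is connected and contains triangles. It has degree $d$ and codegree 2.

Given an instance $(p,D,t)$ of Lemma \ref{sumset}, put $R=\Z_p\setminus D$. Let $G$ be the Cayley graph of the cyclic group $\Z_\ell\times\Z_p$ with connection set
$$(\Sigma\times\Z_p)\cup(\{\pm\alpha\}\times R)\cup\{(\pm\gamma,0)\}.$$
It is connected, and its order is even and polynomial in the size of the instance. Put $m=3h+4$, so that $2m=d+2$, and let $q=mp-t+1$. We show that $G$ fails to be $q$-extendable exactly when the instance has a solution.

Write $V_z=\{z\}\times\Z_p$. These sets are independent, and $V_z$ is completely joined to $V_{z'}$ when $zz'\in E(Q)$. For a nonempty set $A\subseteq\Z_p$, put $\hat A=\{0\}\times A$ and
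$$C(A)=\Z_p\setminus(A+R)=\{c:c-A\subseteq D\}.$$
Then
$$N(\hat A)=(\Sigma\times\Z_p)\cup(\{\pm\alpha\}\times(A+R))\cup(\{\pm\gamma\}\times A),$$
and hence
\begin{equation}\label{e8}
|N(\hat A)|=2mp-2|C(A)|+2|A|.
\end{equation}
Let $I$ be the union of the sets $V_z$ for $z=\pm(\alpha+\beta)$, $\pm(\beta+\gamma)$, $\xi_i$, $\zeta_i$ and $-\xi_i-\zeta_i$, where $1\le i\le h$. It is an independent subset of $N(\hat A)$ of size $mp$.

\vskip 2mm
\textbf{Claim 1.} \emph{If $|A|=t$ and $|C(A)|\ge3t/2$, then $G$ is not $q$-extendable.}
\vskip 2mm

We match all of $N(\hat A)\setminus I$ into $I$. For each $i$, match $V_{-\xi_i}$ with $V_{\zeta_i}$, $V_{-\zeta_i}$ with $V_{-\xi_i-\zeta_i}$, and $V_{\xi_i+\zeta_i}$ with $V_{\xi_i}$. Match $(\beta,x)$ with $(\alpha+\beta,x)$ for $x\in A$, which is possible as $0\in R$. Match $(\beta,x)$ with $(\beta+\gamma,x)$ for $x\notin A$. Then match $\{\gamma\}\times A$ with the $t$ remaining vertices of $V_{\beta+\gamma}$, and match $\{\alpha\}\times(A+R)$ into the $p-t$ remaining vertices of $V_{\alpha+\beta}$. Do the same with $\alpha,\beta,\gamma$ negated.

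By (\ref{e8}) this uses $mp-2|C(A)|+2t$ edges. It misses $2(|C(A)|-t)\ge t$ vertices of $N(\hat A)$, all in $V_{\pm(\alpha+\beta)}$. Match all but $t-1$ of them into $V_{\pm2(\alpha+\beta)}$. The matching now has exactly $q$ edges, and it leaves only $t-1$ neighbors for the $t$ vertices of $\hat A$. This proves Claim 1.

\vskip 2mm
\textbf{Claim 2.} \emph{If $G$ is not $q$-extendable, then some $A$ has $|A|\ge t$ and $|C(A)|\ge3t/2$.}
\vskip 2mm

The graph $G$ has a perfect matching, so there is a non-extendable matching $M$ with $q$ edges. By Theorem \ref{tutte}, some $X\supseteq V(M)$ satisfies
\begin{equation}\label{e9}
c(G-X)\ge|X|-2q+2\ge2.
\end{equation}
Let $X_Q=\{z:V_z\subseteq X\}$. The vertices of $G-X$ lying over a nontrivial component of $Q-X_Q$ induce a connected graph. Hence $c(G-X)\le p\,c(Q-X_Q)$. Since $|X|\ge p|X_Q|$ and $2q-2<(d+2)p$, we get
\begin{equation}\label{e10}
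|X_Q|-c(Q-X_Q)\le d+1.
\end{equation}

Apply Theorem \ref{scat} to $Q$ with $\eps=\frac14$, $\mu=d/8$ and $F=\emptyset$. The components of $Q-X_Q$ other than a largest one have at most 7 vertices in total. If they contained two vertices, then $|X_Q|\ge2d-2-7$, and the left side of (\ref{e10}) would be at least $2d-17>d+1$. So they contain at most one vertex. The largest component is nontrivial, again by (\ref{e10}), since $\ell-4>d+1$.

Therefore all components of $G-X$ but one are single vertices in one set $V_z$. By translation we may assume that they form a set $\hat A$, which is nonempty by (\ref{e9}). Then $N(\hat A)\subseteq X$ and $c(G-X)=|A|+1$. By (\ref{e9}), $M$ misses at most $|A|-1$ vertices of $N(\hat A)$.

Each edge of $M$ has at most one end in $I$, so $q\ge mp-|A|+1$. That is, $|A|\ge t$. Also $2q\ge|N(\hat A)|-|A|+1$. By (\ref{e8}), this gives $2|C(A)|\ge2t+|A|-1\ge3t-1$. As $t$ is even, Claim 2 follows.

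\vskip 2mm
Replacing $A$ by a nonempty subset can only enlarge $C(A)$. So Claims 1 and 2, together with Lemma \ref{sumset}, prove Theorem \ref{hard}. \qed

\end{document}
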